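\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[ruled,vlined]{algorithm2e}
\DontPrintSemicolon

\newcommand{\stream}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Instance-Optimal Weighted Sampling from Distributed Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of messages needed to maintain a weighted sample of size $s$ from a stream of total weight $W$ that is spread over $k$ sites. For sampling without replacement, Jayaram, Sharma, Tirthapura and Woodruff gave a protocol that sends $O\big(k\log(W/s)/\log(1+k/s)\big)$ messages in expectation, which is optimal in the worst case.

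We strengthen worst-case optimality to optimality on every stream. We exhibit one protocol whose expected number of messages, on each stream and each link, is at most $9$ times that of any correct protocol. The competing protocol may be designed with full knowledge of the items, their order and their sites; only the arrival times are left to the adversary. The saving over the earlier protocol can be unbounded. When $k=o(s)$ we also determine the leading constant of the worst-case complexity, which is $(1+o(1))\,s\ln(W/s)$. These guarantees hold with replacement as well, which closes a $\log s$ gap left open by Jayaram et al. As a further application, we answer their question on residual heavy hitters with a deterministic protocol and a matching randomized lower bound.
\end{abstract}

\section{Introduction}
We study how much communication it takes to keep a random sample of data that arrives at several locations. In the \emph{continuous distributed streaming model} \cite{CMYZ}, each of $k$ sites has a link to a coordinator. Items $(e,w)$, consisting of an identifier and a weight $w\ge1$, arrive at the sites over time. The coordinator must always hold a sample of everything that has arrived, and the cost is the number of messages on the links.

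\begin{definition}
A \emph{draw} from a set of items picks one of them with probability proportional to its weight. A \emph{weighted sample with replacement} (SWR) from $t\ge1$ items consists of $s$ independent draws. A \emph{weighted sample without replacement} (SWOR) consists of $\min\{s,t\}$ successive draws, each from the items not yet drawn.
\end{definition}

\begin{definition}
Fix one of the two variants. A protocol is a \emph{sampler} if, on every input and at every time, the coordinator's output is distributed as a sample of the items seen so far. It is a \emph{$\delta$-sampler} if the output is always within total variation distance $\delta$ of that distribution.
\end{definition}

The main theorem of Jayaram, Sharma, Tirthapura and Woodruff \cite[Theorem 3]{JSTW} gives a SWOR sampler with expected message complexity
\begin{equation}\label{eq:old}
O\left(\frac{k\log(W/s)}{\log(1+k/s)}\right),
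\end{equation}
where $W$ is the total weight. Some streams of unit weights require this many messages \cite{TW}, so the order of \eqref{eq:old} cannot be lowered as a function of $k$, $s$ and $W$ alone. But streams with the same three parameters can differ enormously in difficulty, depending on where and when the heavy items arrive. We determine, up to a constant factor, what each individual stream requires, and show that a single protocol attains it.

\subsection{Contributions}
Our sampler $\cP$ stores one number per site and $O(s)$ words at the coordinator. It takes $O(1)$ time per item at a site, and it sends messages of $O(1)$ words.

\medskip
\noindent$\bullet$ We prove that $\cP$ is \emph{instance optimal} (Theorem~\ref{thm:main}): for every stream $\stream$ and every sampler $\cQ$,
\[ \cost(\cP,\stream)\le 9\,\cost(\cQ,\stream). \]
A stream specifies the identifiers, the weights, their order and their sites. The cost is the expected number of messages under the worst timing of the arrivals. The sampler $\cQ$ may be tailored to $\stream$, and may use clocks, shared randomness and messages of any length. The inequality holds on each link separately, and with a larger constant it holds against approximate samplers. The optimal cost is within a constant factor of an explicit quantity $\Phi$. For every $k$ and $s$ there are streams of arbitrarily large weight on which $\cP$ sends $O(k+s)$ messages, while the protocol of \cite{JSTW} pays the full amount \eqref{eq:old} (Corollary~\ref{cor:gap}).

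\medskip
\noindent$\bullet$ We show that $\cP$ satisfies \eqref{eq:old}, and that for $k\le s$ and $W\ge 2s$ it sends at most
\[ \big(s+5\sqrt{ks}\big)\ln(W/s)+26s \]
messages in expectation. Every sampler needs $s\ln(W/s)$ on unit weights, so the leading constant is optimal for $k=o(s)$ (Theorem~\ref{thm:worst}).

\medskip
\noindent$\bullet$ Both theorems hold for SWR too. The previous bounds were $O\big((k+s\log s)\frac{\log W}{\log(2+k/s)}\big)$ for weighted streams \cite{JSTW} and $O\big((\frac{k}{\log(2+k/(s\log s))}+s\log s)\log W\big)$ for unit weights \cite{TW}. Whether the $\log s$ gap can be closed, even for unit weights, was asked in \cite[Section 6]{JSTW}. We show that \eqref{eq:old} is the tight bound.

\medskip
\noindent$\bullet$ We show that tracking residual $\eps$-heavy hitters takes $\Theta\big(k\log(\eps W)/\log(1+\eps k)\big)$ messages, with a deterministic upper bound (Theorems~\ref{thm:hh} and~\ref{thm:hhlb}). This removes the factor $\log(1/\eps)$, answering another question of \cite[Section 6]{JSTW}.

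\subsection{Our Techniques}
\noindent{\bf The Protocol:} The protocol is a small variation on the unweighted sampler of Tirthapura and Woodruff \cite{TW,CTW}, and our main contribution is its analysis. Items receive random keys, the coordinator keeps the $s$ smallest, and a site forwards the keys that fall below the last threshold it was told. We use exponential keys, and the coordinator answers only when it \emph{rejects} an item. The latter change yields the leading constant $1$. The level sets and broadcasts of \cite{JSTW} turn out to be unnecessary.

\medskip
\noindent{\bf A Lower Bound for a Single Stream:} Consider a site $j$ and a window of the stream. If link $j$ is silent during the window, then site $j$ cannot exclude that it alone is receiving items. Had that been so, the coordinator would have been unable to exclude that nothing arrived at all. Hence the link must be used with at least the probability that the items of site $j$, on their own, would change the sample. To make this valid for protocols with clocks, we delay each arrival until the protocol has gone quiet.

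\medskip
\noindent{\bf Matching It:} Let $X$ be the weight that site $j$ receives in the window, and let $\tau$ be the coordinator's threshold when the window opens. The probability above is $1-\E e^{-X\tau}$. After one rejection, our protocol forwards at most $X\,\E\tau$ further items of the window in expectation. The two quantities are comparable whenever $X\,\E\tau\le1$, because, for any weights, $\tau$ is no more dispersed than an exponential variable. We therefore cut the stream, separately for each site, at the points where $X\,\E\tau$ reaches $1$.

\subsection{Related Work}
Distributed sampling with unit weights was introduced by Cormode, Muthukrishnan, Yi and Zhang \cite{CMYZ}. Its worst-case complexity without replacement was settled in \cite{TW,CTW}. Chung, Tirthapura and Woodruff \cite{CTW} also show that their protocol benefits when the load on the sites is skewed. H\"ubschle-Schneider and Sanders \cite{HS} treat weighted sampling in a mini-batch model with no coordinator. Recent work on distributed $L_p$ sampling \cite{LSWXZ} and norm estimation \cite{WXZ} concerns aggregated frequencies and gives worst-case bounds up to polylogarithmic factors. We know of no earlier improvement of \eqref{eq:old}, and of no earlier proof that a distributed sampler is optimal on every stream.

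Instance optimality is due to Fagin, Lotem and Naor \cite{FLN}. Competitive and input-dependent bounds are known for other monitoring tasks \cite{YZ,MMM,FO}. Several of our ingredients come from elsewhere. Exponential keys are standard \cite{ES,CK}. Cohen and Kaplan \cite{CK} simulate samples with replacement from samples without replacement, and Rivest \cite{Riv} samples with replacement by giving an item an increasing sequence of keys. Proposition~\ref{prop:exp} is the classical ``new better than used'' comparison of reliability theory \cite{BP}. The observation that a site must act as if it might be the first to receive data appears in the worst-case lower bounds of \cite{JSTW}.

\medskip
\noindent{\bf Roadmap:} Section~\ref{sec:prelim} fixes the model and proves two basic facts. Section~\ref{sec:main} describes and analyzes the sampler. Section~\ref{sec:hh} treats heavy hitters, and Section~\ref{sec:conc} lists open questions.

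\section{Preliminaries and Basic Results}\label{sec:prelim}
\subsection{Preliminaries}
A \emph{stream} is a sequence $\stream=((e_t,w_t,j_t))_{t=1}^n$, where item $t$ arrives at site $j_t\in[k]$. As in \cite{JSTW}, repeated occurrences of an identifier count as different items. We therefore take the identifiers to be distinct, for instance by appending the site and a local serial number. Write $W_t=w_1+\dots+w_t$ and $W=W_n$. A \emph{window} is an interval $(a,b]$ of indices with $0\le a<b\le n$, and $X_j(a,b)$ is the total weight of the items of site $j$ in it.

We use the synchronous model of \cite{TW,JSTW}, in which each site receives one item or none in each round. A \emph{schedule} for $\stream$ assigns rounds $\rho_1\le\dots\le\rho_n$ to the items. By convention, items that share a round are ordered by increasing site number. The stream and the schedule are fixed before any coins are tossed. A protocol must be correct at the end of every round, for all streams and schedules. For a set $J\subseteq[k]$ of sites, define
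\[ \cost_J(\cQ,\stream)=\sup_{\text{schedules}}\ \E\big[\text{number of messages of $\cQ$ on the links of $J$ through round $\rho_n$}\big]. \]
Here and below we drop the subscript when $J=[k]$. Our lower bounds allow $\cQ$ to read the round number, to use shared randomness and messages of any length, and to take several communication steps per round.

The schedule cannot be made part of the instance. A protocol with both the stream and the schedule built in could stay silent until some site sees a deviation, and would then have cost zero on that instance.

We count a key as one word; a remark after Theorem~\ref{thm:main} shows how to avoid sending real numbers. We write $\Exp(w)$ for an exponential variable of rate $w$.

\subsection{Basic Results}
We handle the two variants together. Give each item $t$ an independent Poisson process $\Pi_t$ of rate $w_t$ on $(0,\infty)$. Its first point $v_t\sim\Exp(w_t)$ is the \emph{key} of the item. For SWOR the item owns the single \emph{ticket} $v_t$. For SWR every point of $\Pi_t$ is a ticket. The \emph{threshold} $\tau_t$ is the $s$-th smallest ticket owned by items $1,\dots,t$, or $\infty$ if they own fewer than $s$ tickets. It is nonincreasing in $t$. Put
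\[ m_t=\E\tau_t . \]
This number is finite exactly when $t\ge s$ for SWOR, and when $t\ge1$ for SWR.

\begin{proposition}\label{prop:tickets}
The owners of the $s$ smallest tickets of items $1,\dots,t$ (all tickets, if there are fewer) form a weighted sample of these items. Moreover, $\tau_t\ge\Gamma/W_t$, with equality for SWR, where $\Gamma$ is distributed as a sum of $s$ independent $\Exp(1)$ variables. In particular $m_t\ge s/W_t$.
\end{proposition}
\begin{proof}
The union of $\Pi_1,\dots,\Pi_t$ is a Poisson process of rate $W_t$, and the owners of its successive points are independent draws. Its first $s$ points give a SWR, and the $s$-th point lies at $\Gamma/W_t$. Skipping the points whose owner has already appeared gives a SWOR, and can only increase the threshold.
\end{proof}

\begin{proposition}\label{prop:exp}
If $m_t<\infty$, then $\E e^{\theta\tau_t}\le 1/(1-\theta m_t)$ for every real $\theta<1/m_t$.
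\end{proposition}
\begin{proof}
Write $\tau=\tau_t$ and $m=m_t$, and fix $x\ge0$. Let $\tau'$ be the threshold computed from the shifted processes $\{y-x: y\in\Pi_i,\ y>x\}$, $i\le t$. It is distributed as $\tau$ and is independent of the event $\{\tau>x\}$. The interval $(x,x+\tau']$ contains $s$ points of the original processes, which for SWOR can be taken from $s$ different processes. Hence $\tau\le x+\tau'$, and the function $g(x)=\E(\tau-x)^+$ satisfies
\[ g(x)\le m\Pr[\tau>x]=-m\,g'(x),\qquad g(0)=m. \]
It follows that $g(x)\le me^{-x/m}$. By the identity $e^{\theta y}=1+\theta y+\theta^2\int_0^\infty e^{\theta x}(y-x)^+\,dx$ for $y\ge0$,
\[ \E e^{\theta\tau}=1+\theta m+\theta^2\int_0^\infty e^{\theta x}g(x)\,dx\le 1+\theta m+\frac{\theta^2m^2}{1-\theta m}=\frac1{1-\theta m}.\qedhere \]
\end{proof}

\section{Weighted Sampling via Replies on Rejection}\label{sec:main}
The protocol $\cP$ is given in Algorithms~\ref{alg:site} and~\ref{alg:coord}. Sites generate only keys. For SWR, the coordinator generates the later tickets of an item when it needs them. Messages that arrive in the same round are handled in order of site number.

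\begin{algorithm}[ht]
\caption{Weighted sampling: site $j$}\label{alg:site}
$u_j\gets\infty$\;
\For{each arriving item $(e,w)$}{
 draw $v\sim\Exp(w)$\;
 \If{$v<u_j$}{
  send $(e,w,v)$ to the coordinator\;
  \lIf{the coordinator replies with $u$}{$u_j\gets u$}
 }
}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Weighted sampling: coordinator}\label{alg:coord}
$S\gets\emptyset$, \ $\tau\gets\infty$ \tcp*{the output is the list of items in $S$}
\For{each message $(e,w,v)$ from a site $j$}{
 \eIf{$v\ge\tau$}{reply to site $j$ with $\tau$ \tcp*{the item is rejected}}{
  \tcp{the item is accepted, and no reply is sent}
  \While{$v<\tau$}{
   insert $(e,w,v)$ into $S$\;
   \lIf{$|S|>s$}{delete the entry with the largest ticket}
   \lIf{$|S|=s$}{$\tau\gets$ the largest ticket in $S$}
   $v\gets\infty$ for SWOR, or $v\gets v+\Exp(w)$ for SWR\;
  }
 }
}
\end{algorithm}

\begin{lemma}\label{lem:correct}
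$\cP$ is a sampler, and the messages it sends do not depend on the schedule. Item $t$ is accepted if and only if $v_t<\tau_{t-1}$.
\end{lemma}
\begin{proof}
The value $u_j$ changes only in response to the items of site $j$, and these arrive in different rounds. So every schedule gives the same execution as presenting the items one at a time. Suppose that $S$ holds the $s$ smallest tickets of the first $t-1$ items. Each $u_j$ is an earlier threshold, so $u_j\ge\tau_{t-1}$. If $v_t\ge\tau_{t-1}$, no ticket of item $t$ is among the $s$ smallest, and $S$ is unchanged. Otherwise the item is forwarded, and the loop inserts its tickets in increasing order for as long as they are among the $s$ smallest. Induction and Proposition~\ref{prop:tickets} finish the proof.
\end{proof}

The space bounds and the time per item at a site are immediate. The coordinator does $O(1)$ work per message, plus one priority-queue update per inserted ticket. The coordinator of \cite{JSTW} performs the same operation on its sample; with a binary heap it takes $O(\log s)$ time.

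\subsection{Analysis}
Fix a stream. Among the items at the sites of $J$, let $A_J$ be the number accepted and $R_J$ the number forwarded and rejected. The number of messages on the links of $J$ is $M_J=A_J+2R_J$. Put $\mu_J=\E A_J$. The following deterministic quantity measures the difficulty of the stream.

\begin{definition}\label{def:phi}
A window $(a,b]$ is \emph{heavy for site $j$} if $X_j(a,b)>0$ and $X_j(a,b)\,m_a\ge1$. Set $b_0=0$, and let $b_{i+1}$ be the least $b$ such that $(b_i,b]$ is heavy for $j$, for as long as such a $b$ exists. Let $\Phi_j$ be the number of windows so obtained, and let $\Phi_J=\sum_{j\in J}\Phi_j$.
\end{definition}

For SWR the condition says that site $j$ has received weight at least $W_a/s$ since item $a$. We first show that $\cP$ pays a constant per heavy window.

\begin{lemma}\label{lem:upper}
We have $\E M_J\le\mu_J+4\Phi_J$ and $\E M_J\le5\Phi_J$. For every $x\ge0$,
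\[ \Pr\big[M_J>(3+2x)\Phi_J\big]\le2\,(2/3)^x . \]
\end{lemma}
\begin{proof}
Fix a site $j$ that receives an item. Since $m_0=\infty$, its first item is $b_1$. By minimality, every $b_i$ with $1\le i\le\Phi_j$ is an item of site $j$. Set $b_{\Phi_j+1}=n+1$, and let $I_i$ be the set of items of site $j$ strictly between $b_i$ and $b_{i+1}$. The \emph{blocks} $\{b_i\}\cup I_i$, for $1\le i\le\Phi_j$, partition the items of the site. Define
\[ G_i=|\{t\in I_i: v_t<\tau_{b_i}\}|. \]
Suppose $I_i$ is nonempty, with total weight $X$. The greedy rule gives $Xm_{b_i}<1$. Given $\tau_{b_i}$, the items $t\in I_i$ contribute to $G_i$ independently, each with probability at most $w_t\tau_{b_i}$. Hence, using Proposition~\ref{prop:exp} with $\theta=X/2$,
\begin{equation}\label{eq:G}
\E G_i\le Xm_{b_i}\le 1,\qquad \E(3/2)^{G_i}\le\E e^{X\tau_{b_i}/2}\le2 .
\end{equation}
The final bounds also hold if $I_i$ is empty, since then $G_i=0$.

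The first rejection in the block, say of item $t\ge b_i$, sets $u_j=\tau_{t-1}=\tau_t\le\tau_{b_i}$. Every item of the block that is forwarded later is therefore counted by $G_i$. So the block has at most $1+G_i$ rejections. Summing over blocks gives $\E R_J\le2\Phi_J$, which is the first claim.

An accepted item $t\in I_i$ has $v_t<\tau_{t-1}\le\tau_{b_i}$, so it too is counted by $G_i$. Thus the only forwarded items that $G_i$ can miss are an accepted $b_i$ and the first rejected item. The block therefore costs at most $3+2G_i$ messages, which gives the second claim. For the third, assume $\Phi_J>0$ and let $\bar G$ be the average of the $G_i$ over all $\Phi_J$ blocks. Then $M_J\le(3+2\bar G)\Phi_J$. By convexity and \eqref{eq:G} we have $\E(3/2)^{\bar G}\le2$, and Markov's inequality applies.
\end{proof}

We turn to the lower bound. Let $\stream_a$ be the stream of the first $a$ items. Let $\stream_{a,b}^j$ consist of $\stream_a$ followed by the items of site $j$ in $(a,b]$. Given a schedule for $\stream$, we run these two streams with each item in its original round. The next lemma holds for any protocol, whatever its task.

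\begin{lemma}\label{lem:silence}
Suppose $\cost_J(\cQ,\stream)<\infty$, and let $\eta>0$. There is a schedule $\rho_1<\dots<\rho_n$ with the following property for all $j\in J$ and all windows $(a,b]$. Let $C$ be the event that, on $\stream$, link $j$ carries a message in one of the rounds $\rho_{a+1},\dots,\rho_b$. Let $D$ be the event that, with the same coins, the outputs on $\stream_a$ and on $\stream^j_{a,b}$ differ at the end of round $\rho_b$. Then $\Pr[C]\ge\Pr[D]-\eta$.
\end{lemma}
\begin{proof}
Set $\rho_0=0$, and suppose that $\rho_1,\dots,\rho_a$ have been chosen for some $0\le a<n$. Run $\cQ$ on $\stream_a$ forever. For every $T$, the first $T$ rounds of this run are also those of a run on $\stream$ in which the remaining items arrive after round $T$. By monotone convergence, the expected number of messages on the links of $J$ in the infinite run is at most $\cost_J(\cQ,\stream)$. Almost surely there are finitely many. We can therefore choose $\rho_{a+1}>\rho_a$ so that the event
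\[ F_a=\{\text{on $\stream_a$, a link of $J$ carries a message in some round $\ge\rho_{a+1}$}\} \]
has probability at most $\eta$. This defines the schedule.

Now fix $j$, a window $(a,b]$, and coins outside $C\cup F_a$. The runs on $\stream$, $\stream_a$ and $\stream^j_{a,b}$ coincide before round $\rho_{a+1}$. We claim that from then through round $\rho_b$, in the run on $\stream^j_{a,b}$, site $j$ behaves as it does on $\stream$, while all other parties behave as they do on $\stream_a$. Indeed, each of these two sides sees the same arrivals as in its reference run. The sides interact only through link $j$, and neither reference run uses that link in these rounds. The claim follows by induction on the communication steps. In particular, the coordinator has the same output on $\stream^j_{a,b}$ as on $\stream_a$. Thus $D\subseteq C\cup F_a$.
\end{proof}

\begin{lemma}\label{lem:lower}
Every $\delta$-sampler $\cQ$ has $\cost_J(\cQ,\stream)\ge(\frac12-2\delta)\Phi_J$. Every sampler $\cQ$ also has $\cost_J(\cQ,\stream)\ge\mu_J$.
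\end{lemma}
\begin{proof}
Consider a window with $X=X_j(a,b)>0$. Let $p_j(a,b)$ be the probability that a weighted sample of $\stream^j_{a,b}$ contains an item outside $\stream_a$. By Proposition~\ref{prop:tickets}, this is the probability that the smallest key of the new items is below $\tau_a$. That key is an $\Exp(X)$ variable independent of $\tau_a$. Proposition~\ref{prop:exp} with $\theta=-X$ gives
\begin{equation}\label{eq:p}
p_j(a,b)=1-\E e^{-X\tau_a}\ge\frac{X}{X+1/m_a}.
\end{equation}
If $m_a=\infty$, then $\tau_a=\infty$ and both sides equal $1$.

We may assume that the cost is finite. Take the schedule of Lemma~\ref{lem:silence}. At the end of round $\rho_b$, the output of $\cQ$ contains one of the new items with probability at least $p_j(a,b)-\delta$ on $\stream^j_{a,b}$, and with probability at most $\delta$ on $\stream_a$. Hence $\Pr[C]\ge p_j(a,b)-2\delta-\eta$.

Choose for each $j\in J$ a family of pairwise disjoint windows with $X_j(a,b)>0$. Disjoint windows occupy disjoint rounds, so no message is counted twice when we add the bounds. Letting $\eta\to0$, we obtain
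\[ \cost_J(\cQ,\stream)\ge\sum_{j\in J}\ \sum_{(a,b]}\big(p_j(a,b)-2\delta\big). \]
For the first claim use the windows of Definition~\ref{def:phi}, where $p_j\ge1/2$ by \eqref{eq:p}. For the second use the windows $(t-1,t]$ with $j_t=j$. There $p_j(t-1,t)=\Pr[v_t<\tau_{t-1}]$ is the probability that $\cP$ accepts item $t$.
\end{proof}

\begin{theorem}\label{thm:main}
For both SWOR and SWR, the protocol $\cP$ is a sampler with the following guarantees, for all $k$ and $s$, every stream $\stream$, and every set $J$ of sites.
\begin{enumerate}
\item Every sampler $\cQ$ satisfies $\cost_J(\cP,\stream)\le9\,\cost_J(\cQ,\stream)$.
\item The optimal cost over all samplers satisfies $\frac12\Phi_J\le\inf_{\cQ}\cost_J(\cQ,\stream)\le\cost_J(\cP,\stream)\le5\Phi_J$.
\item Every $\delta$-sampler $\cQ$ with $\delta<1/4$ satisfies $\cost_J(\cP,\stream)\le\frac{10}{1-4\delta}\cost_J(\cQ,\stream)$.
\item For $x\ge0$, the probability that $\cP$ sends more than $(3+2x)\Phi_J$ messages on the links of $J$ is at most $2\,(2/3)^x$.
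\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:correct}, $\cP$ is a sampler and $\cost_J(\cP,\stream)=\E M_J$. For a sampler $\cQ$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[ \E M_J\le\mu_J+4\Phi_J\le(1+8)\,\cost_J(\cQ,\stream). \]
Parts 2 and 3 combine $\E M_J\le5\Phi_J$ with Lemma~\ref{lem:lower}. Part 4 is in Lemma~\ref{lem:upper}.
\end{proof}

We remark that real numbers need never cross a link. The coordinator may round its reply up to a floating-point number in $[\tau,(1+\gamma)\tau]$. A site may send $(e,w,u_j)$ with probability $1-e^{-wu_j}$, and leave it to the coordinator to draw $v$ conditioned on $v<u_j$. The sample remains exact. Replacing $\tau_{b_i}$ by $(1+\gamma)\tau_{b_i}$ in the definition of $G_i$ gives $\E G_i\le1+\gamma$, so the ratio $9$ becomes $9+4\gamma$.

The protocol of \cite{JSTW} is not instance optimal for any ratio.

\begin{corollary}\label{cor:gap}
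For every $k$ and $s$ there are streams of arbitrarily large weight $W$ on which the SWOR protocol of \cite{JSTW} sends $\Omega\big(k\log W/\log(1+k/s)\big)$ messages, while $\cP$ sends at most $5(k+s)$ in expectation.
\end{corollary}
\begin{proof}
Let $r=\max\{2,k/s\}$. That protocol forwards the first $4rs$ items of each weight class $[r^i,r^{i+1})$ unconditionally. Take $4rs$ items of weight $r^i$ for each $0\le i<\ell$, placed at arbitrary sites, and let $X$ be their total weight. Precede them by $s$ items of weight $2sX$ at site $1$. The protocol sends at least $4rs\ell$ messages, and $\log W=O(\ell\log r)$ for large $\ell$. This is the first claim.

For $a\ge s$, the threshold $\tau_a$ is at most the sum of the first $s$ keys, so $m_a\le1/(2X)$. No window $(a,b]$ with $a\ge s$ is heavy. Thus $\Phi_1=s$, and $\Phi_j\le1$ for $j>1$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Worst-Case Bounds}
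We now bound the cost in terms of $W$. Assume $W\ge2s$, and put $L=\ln(W/s)+3$. We charge both acceptances and rejections to the decrease of $\ln\tau_t$.

\begin{proposition}\label{prop:drop}
If $n\ge2s$, then $\E\ln(\tau_{2s}/\tau_n)\le\ln(W/s)+1$.
\end{proposition}
\begin{proof}
All weights are at least $1$. So in both variants $\tau_{2s}$ is stochastically at most the $s$-th smallest of $2s$ independent $\Exp(1)$ variables, whose mean is $\sum_{i=s+1}^{2s}1/i\le1$. By Jensen's inequality, $\E\ln\tau_{2s}\le0$. By Proposition~\ref{prop:tickets}, $\E\ln\tau_n\ge\E\ln\Gamma-\ln W$. Finally, $\E\ln\Gamma=\psi(s)\ge\ln s-1/s$, where $\psi$ is the digamma function.
\end{proof}

\begin{lemma}\label{lem:mu}
We have $\mu\le sL$.
\end{lemma}
\begin{proof}
The SWR threshold never exceeds the SWOR threshold, so it suffices to treat SWOR. We may assume $n>2s$. Fix $t>2s$. Condition on the value $y=\tau_{t-1}$, on the item attaining it, on the set of the $s-1$ earlier items with smaller keys, and on the event $v_t<y$. The $s$ keys below $y$ are then independent exponential variables, each conditioned to be below $y$, and $\tau_t$ is their maximum. By concavity, for $\alpha\in[0,1]$ a key of rate $w$ is at most $\alpha y$ with conditional probability
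\[ \frac{1-e^{-w\alpha y}}{1-e^{-wy}}\ge\alpha . \]
So $\ln(y/\tau_t)\ge x$ with conditional probability at least $e^{-sx}$, and its conditional mean is at least $1/s$. Therefore
\[ \Pr[v_t<\tau_{t-1}]\le s\,\E\ln(\tau_{t-1}/\tau_t). \]
Summing over $t>2s$ and using Proposition~\ref{prop:drop} gives $\mu\le2s+s(\ln(W/s)+1)=sL$.
\end{proof}

The next proof uses epochs that exist only in the analysis, as in \cite{TW}.

\begin{lemma}\label{lem:rej}
Let $k'$ be the number of sites that receive an item. For every $r>1$,
\[ \E R\le2s+(r-1)\mu+k'\left(2+\frac{L}{\ln r}\right). \]
\end{lemma}
\begin{proof}
The first $2s$ items cause at most $2s$ rejections, so we may assume $n>2s$. For $t\ge2s$, let $\bar\tau_t$ be the least integer power of $r$ that is at least $\tau_t$. Call a rejection of an item $t>2s$ \emph{near} if $v_t<\bar\tau_{t-1}$, and \emph{far} otherwise.

A near rejection has $\tau_{t-1}\le v_t<r\tau_{t-1}$. Since $1-e^{-rz}\le r(1-e^{-z})$ for $z\ge0$, this has probability at most $(r-1)\Pr[v_t<\tau_{t-1}]$. The expected number of near rejections is thus at most $(r-1)\mu$.

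After a rejection of item $t$, its site holds $u_j=\tau_{t-1}\le\bar\tau_{t-1}$. So a site has at most one far rejection for each value of $\bar\tau$. There are at most $2+\ln(\tau_{2s}/\tau_n)/\ln r$ such values, and Proposition~\ref{prop:drop} bounds their expected number.
\end{proof}

\begin{theorem}\label{thm:worst}
The following hold for both SWOR and SWR.
\begin{enumerate}
\item On every stream of weight $W\ge2s$, the cost of $\cP$ is $O\big(k\log(W/s)/\log(1+k/s)\big)$. If $k\le s$, it is at most $(s+5\sqrt{ks})\ln(W/s)+26s$.
\item On every stream of $W$ unit weights, every sampler has cost at least $s\ln(1+W/s)$. If the items visit the sites in round-robin order, the cost is also at least $\frac k2\big\lfloor\ln(1+W/s)/\ln(1+k/s)\big\rfloor$.
\end{enumerate}
Hence the worst-case complexity is $\Theta\big(k\log(W/s)/\log(1+k/s)\big)$ for $W\ge\max\{k,2s\}$. It is $(1+o(1))\,s\ln(W/s)$ when $k/s\to0$ and $W/s\to\infty$.
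\end{theorem}
\begin{proof}
Take $r=1+\sqrt{k/s}$. Lemmas~\ref{lem:mu} and~\ref{lem:rej} give
\begin{equation}\label{eq:total}
\E M=\mu+2\,\E R\le\Big(s+2\sqrt{ks}+\frac{2k}{\ln r}\Big)L+4(s+k').
\end{equation}
Let $B=k/\ln(1+k/s)$. The function $x/\ln(1+x/s)$ is increasing and tends to $s$ as $x\to0$. Hence $s\le B$, and $k'\le B\ln(1+k'/s)\le BL$ because $k'\le W$. Also $\sqrt{ks}\le k/\ln r\le2B$, because $r^2\ge1+k/s$. So $\E M=O(BL)$, which is the first bound. If $k\le s$, then $\ln r\ge\sqrt{k/s}\,\ln2$, and $2k/\ln r\le3\sqrt{ks}$. Now \eqref{eq:total} is at most $(s+5\sqrt{ks})L+8s$, which gives the second bound.

For unit weights we have $1/m_a\le a/s$. By Lemma~\ref{lem:lower} and \eqref{eq:p}, every sampler has cost at least
\[ \mu\ge\sum_{t=1}^W\frac{s}{s+t-1}\ge s\ln(1+W/s). \]
In round-robin order each site has $b_1\le k$. For $a\ge1$, the window $(a,\,a+k\lceil a/s\rceil]$ is heavy for every site, provided it fits in the stream. So $b_{i+1}+s\le(1+k/s)(b_i+s)$. By induction, $b_i$ exists and is at most $s(1+k/s)^i-s$ whenever this number is at most $W$. Thus $\Phi_j\ge\lfloor\ln(1+W/s)/\ln(1+k/s)\rfloor$ for all $j$, and Lemma~\ref{lem:lower} completes the proof.
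\end{proof}

\section{Tracking Heavy Hitters with Residual Error}\label{sec:hh}
Lemma~\ref{lem:silence} also yields the tight lower bound for the heavy hitters problem of \cite[Definition 6]{JSTW}, and a direct protocol matches it. Let $h=1/\eps\ge2$ be an integer, and assume $W\ge2(h+k)$. As in \cite{JSTW}, the weights of different items are not aggregated.

\begin{definition}
Let $T_t$ be the weight of the first $t$ items once the $h$ heaviest are removed. Item $i\le t$ is a \emph{residual heavy hitter} at time $t$ if $w_i\ge T_t/h$. A protocol \emph{tracks} them with failure probability $\delta$ if, at the end of each fixed round and with probability at least $1-\delta$, it outputs a set of $O(h)$ items seen so far that includes all residual heavy hitters.
\end{definition}

\begin{theorem}\label{thm:hh}
A deterministic protocol tracks the residual heavy hitters at all times with $O\big(k\log(\eps W)/\log(1+\eps k)\big)$ messages. It uses $O(1)$ words per site and $O(1/\eps)$ words at the coordinator.
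\end{theorem}
\begin{proof}
Let $r=2+k/h$. The sites share a value $\theta$, initially $1$, and forward every item of weight at least $\theta$. The coordinator outputs the $2h$ heaviest items it has received. An epoch ends with the first round by which $3h+k$ items have been forwarded in that epoch. The coordinator then multiplies $\theta$ by $r$ and informs all sites.

When an epoch with value $\theta$ ends, $T_t\ge(2h+k)\theta=hr\theta$. Since $T_t$ is nondecreasing, $\theta\le\max\{1,T_t/h\}$ holds at all times. A residual heavy hitter thus weighs at least the current $\theta$, so it was forwarded on arrival. There are at most $2h$ residual heavy hitters, because at most $h$ of them lie outside the $h$ heaviest items. They outweigh all other items, so the output contains them.

At most $k$ items arrive in a round, so an epoch costs at most $3(h+k)$ messages. If $q\ge1$ epochs have ended, then $r^q\le W/h$. The total is at most $3(h+k)\big(1+\ln(W/h)/\ln r\big)$. This gives the claim, since $W/h\ge r$ and $(h+k)/\ln r=\Theta\big(k/\ln(1+k/h)\big)$.
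\end{proof}

\subsection{Lower Bound for Tracking Heavy Hitters}
\begin{theorem}\label{thm:hhlb}
Fix $\delta<1/2$. There is a stream of weight at most $W$ on which every protocol with failure probability $\delta$ has cost $\Omega\big(k\log(\eps W)/\log(1+\eps k)\big)$. This holds even if only the items with $w_i\ge\eps W_t$ must be reported.
\end{theorem}
\begin{proof}
The stream has $q=\lfloor\ln(1+2W/h)/\ln(1+2k/h)\rfloor\ge1$ phases. Let $V_i$ be the weight of the first $i$ phases, with $V_0=0$. In phase $i+1$, each site receives one item of weight $w=1+2V_i/h$. Then $V_{i+1}+h/2=(1+2k/h)(V_i+h/2)$, so $V_q\le W$.

Let $(a,b]$ be the window of phase $i+1$, and let $j$ be any site. The stream $\stream^j_{a,b}$ has weight $V_i+w\le hw/2+w\le hw$, so its last item must be reported. A correct output on $\stream_a$ does not contain that item. In Lemma~\ref{lem:silence} we therefore have $\Pr[D]\ge1-2\delta$. Summing over sites and phases and letting $\eta\to0$ shows that the cost is at least $(1-2\delta)kq$.
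\end{proof}

This also calls for a small correction to \cite[Theorem 4]{JSTW}. Its proof gives the bound \eqref{eq:old} with $s=\Theta(\eps^{-1}\log(1/(\eps\delta)))$, and this is the bound that Theorem~\ref{thm:hh} improves. Its statement simplifies the bound to $O((k/\log k+s)\log(\eps W))$, which is not valid for all parameters. For constant $\delta$ and $\eps=\Theta(\log^2k/k)$, the simplified expression is $O(k\log(\eps W)/\log k)$, whereas Theorem~\ref{thm:hhlb} requires $\Omega(k\log(\eps W)/\log\log k)$.

\section{Conclusions}\label{sec:conc}
The number of heavy windows determines the message complexity of weighted sampling on every stream, with or without replacement, and one simple protocol attains it. We do not know the best possible ratio in Theorem~\ref{thm:main}. The leading constant of the worst-case complexity remains open when $k$ is proportional to $s$, as does the true order of the second term when $k=o(s)$. It would also be interesting to know whether an instance-optimal sampler exists for sliding windows.

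\begin{thebibliography}{99}
\bibitem{BP} R.~E. Barlow and F.~Proschan. \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston, 1975.
\bibitem{CTW} Y.-Y. Chung, S.~Tirthapura, and D.~P. Woodruff. A simple message-optimal algorithm for random sampling from a distributed stream. \emph{IEEE Trans. Knowl. Data Eng.} 28(6), 2016.
\bibitem{CK} E.~Cohen and H.~Kaplan. Summarizing data using bottom-$k$ sketches. In \emph{PODC}, 2007.
\bibitem{CMYZ} G.~Cormode, S.~Muthukrishnan, K.~Yi, and Q.~Zhang. Continuous sampling from distributed streams. \emph{J. ACM} 59(2), 2012.
\bibitem{ES} P.~S. Efraimidis and P.~G. Spirakis. Weighted random sampling with a reservoir. \emph{Inf. Process. Lett.} 97(5), 2006.
\bibitem{FLN} R.~Fagin, A.~Lotem, and M.~Naor. Optimal aggregation algorithms for middleware. \emph{J. Comput. Syst. Sci.} 66(4), 2003.
\bibitem{FO} D.~Felber and R.~Ostrovsky. Variability in data streams. arXiv:1502.07027, 2015.
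\bibitem{HS} L.~H\"ubschle-Schneider and P.~Sanders. Communication-efficient (weighted) reservoir sampling from fully distributed data streams. arXiv:1910.11069, 2019.
\bibitem{JSTW} R.~Jayaram, G.~Sharma, S.~Tirthapura, and D.~P. Woodruff. Weighted reservoir sampling from distributed streams. In \emph{PODS}, 2019. arXiv:1904.04126.
\bibitem{LSWXZ} H.~Lin, Z.~Song, D.~P. Woodruff, S.~Xie, and S.~Zhou. $L_p$ sampling in distributed data streams with applications to adversarial robustness. arXiv:2510.22816, 2025.
\bibitem{MMM} A.~M\"acker, M.~Malatyali, and F.~Meyer auf der Heide. On competitive algorithms for approximations of top-$k$-position monitoring of distributed streams. arXiv:1601.04448, 2016.
\bibitem{Riv} R.~L. Rivest. Consistent sampling with replacement. arXiv:1808.10016, 2018.
\bibitem{TW} S.~Tirthapura and D.~P. Woodruff. Optimal random sampling from distributed streams revisited. In \emph{DISC}, 2011. Revised version: arXiv:1903.12065.
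\bibitem{WXZ} D.~P. Woodruff, S.~Xie, and S.~Zhou. Tight bounds for distributed norm estimation. arXiv:2612.02270, 2026.
\bibitem{YZ} K.~Yi and Q.~Zhang. Multi-dimensional online tracking. In \emph{SODA}, 2009.
\end{thebibliography}

\end{document}
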